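\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Prod}{{\rm Prod}}
\newcommand{\Pinj}{{\rm Pinj}}
\newcommand{\QZ}{{\mathbb Q}/{\mathbb Z}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}

\begin{document}

\title{Double duals and definability of almost dual pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \cite{MP} Mehdi and Prest characterise the almost dual pairs which come from definable subcategories. We prove their theorem without pp formulas or functor categories, by splitting the double dual of a module off a direct limit of powers of that module. The duality between definable subcategories becomes a corollary.
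\end{abstract}

\section{Introduction}\label{intro}

Let $R$ be a ring and, for a left or right $R$-module $M$, let $M^\ast=\Hom_{\mathbb Z}(M,\QZ)$. A class of modules is {\bf definable} if it is closed under direct products, direct limits and pure submodules. Extending work of Holm \cite{Holm}, Mehdi and Prest introduced almost dual pairs of classes of modules. Their main theorem \cite[4.4]{MP}, which is \ref{main} below, gives seven equivalent ways of saying that such a pair comes from a pair of definable classes.

The difficulty in that theorem lies in one fact, which is used twice in its proof: a definable class which contains $M$ also contains $M^{\ast\ast}$. The usual route to this has two stages. First one shows, by model theory or by localisation in a functor category, that a class with the three closure properties is axiomatised by pp-pairs, equivalently by coherent functors (see \cite[3.4.7, 10.2.32]{PSL}). Then one dualises the axioms (\cite{Herz}, see \cite[\S\S1.3, 3.4.2]{PSL}). The account of Bird and Williamson \cite[\S6]{BW} is also based on duality of functors. Ebrahimi \cite{Eb} and Ebrahimi, Hafezi and Wei \cite{EHW} have made the second stage transparent, but they quote the first. Breaz \cite[2.6]{Br} has a quick argument for double duals in triangulated categories, where axiomatisability is the definition.

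Here both stages are replaced by one short argument, \ref{split}, which builds $M^{\ast\ast}$ from $M$ by taking products, then a direct limit, then a direct summand. This argument is our contribution. What remains of the main theorem is formal, and for that we rearrange the steps of \cite{MP} so that a single lemma, \ref{closure}, deals with both classes. The whole proof consists of \ref{closure}, \ref{split} and the proof of \ref{main}. Sections \ref{secdual} and \ref{secfp} are not needed for it; they obtain \cite[3.2, 3.3, 5.1]{MP} by similar means.

\vspace{4pt}

Notation and definitions are those of \cite{MP}. Classes are closed under isomorphism. For a class $\cX$ we put $\cX^\ast=\{M^\ast:M\in\cX\}$, and $\Pinj(\cX)$ is the class of its pure-injective members. The direct summands of products of members of $\cX$ form $\Prod(\cX)$, the pure submodules of members of $\cX$ form $\cX^+$, and $\Prod^+(\cX)=\Prod(\cX)^+$.

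Classes $\cS$ and $\cP$ of modules on opposite sides form an {\bf almost dual pair} $(\cS,\cP)$ if:

1. $\cP$ is closed under products, direct summands and pure-injective hulls;

2. $\cS=\{M:M^\ast\in\cP\}$.

\noindent It is a {\bf dual pair} if also $\Pinj(\cP)=\Prod(\cS^\ast)$. It is a {\bf dual pair of definable subcategories} if, further, both classes are definable, $\cP=(\cS^\ast)^+$ and $\cS=(\cP^\ast)^+$.

We assume only the first properties of purity, on either side, for which see \cite{PSL}. Direct summands are pure; composites and products of pure embeddings are pure; $\bigoplus_iM_i$ is pure in $\prod_iM_i$; and, for a directed system, $\bigoplus_iM_i\to\varinjlim M_i$ is a pure epimorphism. The module $M^\ast$ is pure-injective and $M$ is pure in $M^{\ast\ast}$. If $N$ is a pure submodule or pure quotient of $M$ then $N^\ast$ is a direct summand of $M^\ast$. The pure-injective hull of $M$ is a direct summand of any pure-injective in which $M$ is pure.

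\begin{lemma}\label{closure} {\rm (cf.~\cite[1.1 and proof of 4.4]{MP})} Let $\cY=\Prod(\cY)$ be a class of left, or of right, modules and let $\cX=\{M:M^\ast\in\cY\}$. Then $\cX$ is closed under pure submodules, direct sums and direct limits. If $\cY^\ast\subseteq\cX$ then $\cX$ is definable.
\end{lemma}
\begin{proof} Dualising turns pure submodules and pure quotients into summands, and direct sums into products. So $\cX$ is closed under these three operations, hence also under direct limits. Suppose that $\cY^\ast\subseteq\cX$ and let $M_i\in\cX$. Then $\prod_iM_i$ is pure in $\prod_iM_i^{\ast\ast}=(\bigoplus_iM_i^\ast)^\ast$, which is a summand of $(\prod_iM_i^\ast)^\ast\in\cY^\ast\subseteq\cX$. Thus $\prod_iM_i\in\cX$.
\end{proof}

\section{Double duals}\label{secdouble}

For left modules $M$ and $F$ there is a natural map
$$\theta:M^\ast\otimes_RF\longrightarrow\Hom_R(F,M)^\ast,\qquad \theta(\chi\otimes x)(g)=\chi(g(x)).$$
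It is an isomorphism when $F$ is finitely presented, because this is so for $F=R$ and both sides are right exact in $F$.

\begin{theorem}\label{split} For every module $M$, the double dual $M^{\ast\ast}$ is a direct summand of a direct limit of direct powers of $M$. In particular it lies in every definable class which contains $M$.
\end{theorem}
\begin{proof} By symmetry we may take $M$ to be a left module. For a finitely presented left module $F$ put
$$TF=M^{\Hom_R(F,M)},\qquad u_F:F\to TF,\quad x\mapsto(g(x))_g.$$
A morphism $h:F\to F'$ induces $TF\to TF'$, $(m_g)_g\mapsto(m_{g'h})_{g'}$. This makes $T$ a covariant functor and $u_F$ natural in $F$.

The map $1\otimes u_F:M^\ast\otimes F\to M^\ast\otimes TF$ is injective. Indeed, its composite with
$$M^\ast\otimes TF\to(\QZ)^{\Hom_R(F,M)},\qquad\chi\otimes(m_g)_g\mapsto(\chi(m_g))_g,$$
takes each $s$ to the function $\theta(s)$, and $\theta$ is injective.

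Write $M^{\ast\ast}=\varinjlim F_i$ with the $F_i$ finitely presented, and put $L=\varinjlim TF_i$ and $u=\varinjlim u_{F_i}:M^{\ast\ast}\to L$. Direct limits are exact and commute with tensor product, so $1\otimes u:M^\ast\otimes M^{\ast\ast}\to M^\ast\otimes L$ is injective. Its dual is therefore surjective. By the adjunction $(M^\ast\otimes-)^\ast\simeq\Hom_R(-,M^{\ast\ast})$, that dual is
$$\Hom_R(L,M^{\ast\ast})\to\Hom_R(M^{\ast\ast},M^{\ast\ast}),\qquad v\mapsto vu.$$
So $vu=1$ for some $v$, and $M^{\ast\ast}$ is a direct summand of $L$.
\end{proof}

The map $u_F$ is the standard $\Prod(M)$-preenvelope of $F$, and the use of such maps to exploit closure under products is familiar from \cite{Len} and \cite[4.2]{CB}. The nearest argument that we know is that of Breaz \cite[2.3, 2.4]{Br}. He uses maps from compact objects to products in order to show that a pure-injective object, already known to lie in the definable subcategory generated by a class, is a pure quotient of a product of members of that class. In the proof above, $\theta$ takes the place of that prior knowledge, and functoriality of $T$ supplies the direct limit. The statement also has a classical analogue: the bidual of a Banach space is complemented in an ultrapower of the space (see \cite{Hei}).

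\section{Definable subcategories}\label{secdef}

\begin{theorem}\label{main} {\rm (\cite[4.4]{MP})} For an almost dual pair $(\cS,\cP)$ over any ring $R$ the following conditions are equivalent:

\noindent (i) $\cP^+$ is definable;

\noindent (ii) $\cP^\ast\subseteq\cS$;

\noindent (iii) $(\cP^+)^\ast\subseteq\cS$;

\noindent (iv) $\cS$ is definable and $\Pinj(\cP)\subseteq\Prod(\cS^\ast)$;

\noindent (v) $\cS$ is definable and $\cP^+\subseteq(\cS^\ast)^+$;

\noindent (vi) $\cS$ is definable and $(\cS,\cP)$ is a dual pair;

\noindent (vii) $(\cS,\cP^+)$ is a dual pair of definable subcategories.

\noindent When they hold, $(\cP^+,\cS)$ is a dual pair of definable subcategories too.
\end{theorem}
\begin{proof} A pure-injective pure submodule is a summand, so $\Pinj(\cP^+)=\Pinj(\cP)$. By \ref{closure}, $\cS$ is closed under direct sums and summands.

(i)$\Rightarrow$(ii) If $A\in\cP$ then $A^{\ast\ast}\in\Pinj(\cP^+)\subseteq\cP$ by \ref{split}, so $A^\ast\in\cS$.

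(ii)$\Rightarrow$(iii) If $A$ is pure in $N\in\cP$ then $A^\ast$ is a summand of $N^\ast\in\cS$.

(iii)$\Rightarrow$(vii) If $A^\ast\in\cS$ then $A$ is pure in $A^{\ast\ast}\in\cP$. With (iii), this makes the situation symmetric:
$$\cS=\{M:M^\ast\in\cP^+\},\qquad\cP^+=\{A:A^\ast\in\cS\}.$$
Since $\cP^+=\Prod(\cP^+)$, \ref{closure} shows that $\cS$ is definable. Then $\cS=\Prod(\cS)$, so \ref{closure} shows that $\cP^+$ is definable.

Now let $(\cX,\cY)$ be either $(\cS,\cP^+)$ or $(\cP^+,\cS)$. Each $N\in\cY$ is pure in $N^{\ast\ast}\in\cX^\ast\subseteq\cY$, so $\cY=(\cX^\ast)^+$. The pure-injective hull of $N$ is a summand of $N^{\ast\ast}$, so it lies in $\Prod(\cX^\ast)\subseteq\Pinj(\cY)$. Hence $\cY$ is closed under pure-injective hulls and $\Pinj(\cY)=\Prod(\cX^\ast)$. This gives (vii) and the final assertion.

(vii)$\Rightarrow$(i) and (vii)$\Rightarrow$(vi)$\Rightarrow$(iv) hold by definition, as $\Pinj(\cP^+)=\Pinj(\cP)$.

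(iv)$\Rightarrow$(v) Since $\cP$ is closed under pure-injective hulls, each $A\in\cP^+$ is pure in a member of $\Pinj(\cP)$. So it is pure in some $\prod_iB_i^\ast=(\bigoplus_iB_i)^\ast$ with the $B_i$, hence also $\bigoplus_iB_i$, in $\cS$.

(v)$\Rightarrow$(ii) Each $A\in\cP$ is pure in $B^\ast$ for some $B\in\cS$. Then $A^\ast$ is a summand of $B^{\ast\ast}$, which is in $\cS$ by \ref{split}.
\end{proof}

Elementary duality of definable subcategories, in the form from which \cite[\S4]{MP} starts, now follows.

\begin{cor}\label{elem} {\rm (\cite[6.6]{Herz}, see \cite[4.1, 4.6]{MP})} If $\cD$ is definable and $\cD^{\rm d}=(\cD^\ast)^+$ then $(\cD,\cD^{\rm d})$ and $(\cD^{\rm d},\cD)$ are dual pairs of definable subcategories. In particular $\cD^{\rm d}$ is definable and $(\cD^{\rm d})^{\rm d}=\cD$.
\end{cor}
\begin{proof} As $\cD$ is closed under direct sums, $\cP=\Prod(\cD^\ast)$ consists of the summands of the modules $B^\ast$ with $B\in\cD$. These are pure-injective, and $\cP^+=\cD^{\rm d}$. If $M^\ast$ is such a summand then $M$ is pure in $B^{\ast\ast}$, so $M\in\cD$ by \ref{split}. Thus $(\cD,\cP)$ is an almost dual pair which satisfies \ref{main}(iv).
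\end{proof}

\section{Other dualities}\label{secdual}

Let $M$ be an $(R,S)$-bimodule and $E$ an injective cogenerator for right $S$-modules. We call the right $R$-module $M^\sharp=\Hom_S(M,E)$ {\bf a dual} of $M$. As before, $\theta:M^\sharp\otimes F\to\Hom_S(\Hom_R(F,M),E)$ is an isomorphism for finitely presented $F$. The adjunction $\Hom_R(A,M^\sharp)\simeq\Hom_S(A\otimes_RM,E)$ shows that $M^\sharp$ is pure-injective. It also shows that
\begin{equation}\label{sep}
\text{if $0\neq t\in A\otimes M$ then $(h\otimes1)t\neq0$ for some $h:A\to M^\sharp$;}
\end{equation}
take $h$ to be adjoint to a map $A\otimes M\to E$ which is nonzero at $t$.

\begin{prop}\label{crit} A right module $A$ is in $\Prod^+(M^\sharp)$ iff, for every finitely presented $F$ and every nonzero $s\in A\otimes F$, there is $g:F\to M$ with $(1\otimes g)s\neq0$.
\end{prop}
\begin{proof} The condition holds for $A=M^\sharp$, because $\theta(s)(g)$ is the image of $(1\otimes g)s$ under evaluation $M^\sharp\otimes M\to E$. It passes to products, since $-\otimes F$ commutes with them, and to pure submodules.

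Conversely, assume the condition. Given $s\neq0$, choose $g$ and then, by (\ref{sep}), $h:A\to M^\sharp$ with $(h\otimes g)s\neq0$. Then $(h\otimes1)s\neq0$. So the canonical map $A\to(M^\sharp)^{\Hom_R(A,M^\sharp)}$ is a pure embedding.
\end{proof}

\begin{cor}\label{indep} {\rm (\cite[3.2]{MP})} The class $\Prod(M^\sharp)$ is the same for all duals $M^\sharp$ of $M$.
\end{cor}
\begin{proof} It equals $\Pinj(\Prod^+(M^\sharp))$, and the condition in \ref{crit} involves neither $S$ nor $E$.
\end{proof}

For the next result we use, in place of Ziegler's criterion for irreducible pp-types, the usual chain construction of existentially closed structures; compare Taylor's pure-irreducible algebras \cite{Tay}.

\begin{theorem}\label{indec} {\rm (\cite[3.3]{MP})} If $M\neq0$ then every dual $M^\sharp$ has an indecomposable direct summand.
\end{theorem}
\begin{proof} Consider pairs $(A,t)$ with $0\neq t\in A\otimes M$, and say that $f:A\to B$ preserves $t$ if $(f\otimes1)t\neq0$. Such an $f$ gives a new pair, and so does the direct limit of a chain of such maps. We construct a pair for which every map preserving $t$ is a pure embedding.

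Start with $A_0=R$ and any $t_0\neq0$. Given $(A_n,t_n)$, well-order the elements $s$ of the groups $A_n\otimes F$, where $F$ runs over a set of representatives of the finitely presented modules. For each $s$ in turn apply to the current pair, if possible, a map which preserves the image of $t_n$ and kills the image of $s$. Take direct limits at limit stages, and call the result $(A_{n+1},t_{n+1})$. Let $(A,t)=\varinjlim_n(A_n,t_n)$. Suppose that $f:A\to B$ preserves $t$ and kills $s\in A\otimes F$. Then $s$ comes from some $s_n\in A_n\otimes F$, and composing with $f$ shows that a suitable map existed when the turn of $s_n$ came. So $s=0$, as required.

By (\ref{sep}), $A$ now embeds purely in $M^\sharp$, so its pure-injective hull $H\neq0$ is a summand of $M^\sharp$. If $H=H_1\oplus H_2$ then, since $A\to H$ preserves $t$, so does one of its components, say $A\to H_1$. This component is therefore pure. As $H$ is a pure-essential extension of $A$, the projection $H\to H_1$ is injective, that is, $H_2=0$.
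\end{proof}

\section{Classes generated by finitely presented modules}\label{secfp}

Let $\cB$ be a class of finitely presented left modules which is closed under finite direct sums and summands. We use Lenzing's description \cite[2.1]{Len} of the class $\varinjlim\cB$ of direct limits of members of $\cB$: it consists of those $M$ such that every map from a finitely presented module to $M$ factors through a member of $\cB$.

\begin{theorem}\label{holm} {\rm (\cite[1.4]{Holm}, \cite[5.1]{MP})} A module $M$ is in $\varinjlim\cB$ iff $M^\ast\in\Prod(\cB^\ast)$. So $\varinjlim\cB$ forms a dual pair with each of $\Prod(\cB^\ast)$ and $\Prod^+(\cB^\ast)$.
\end{theorem}
\begin{proof} Let $C$ be the direct sum of a set of representatives of $\cB$, so that $\Prod(\cB^\ast)=\Prod(C^\ast)$. Any map from a finitely presented $F$ to $C$ has image in a finite subsum. Since $M^\ast$ is pure-injective, \ref{crit} shows that $M^\ast\in\Prod(\cB^\ast)$ iff, for every such $F$, no nonzero element of $M^\ast\otimes F$ is killed by all the maps $1\otimes g$ with $g:F\to B$ and $B\in\cB$. Through $\theta$, this says that no nonzero character of $\Hom_R(F,M)$ vanishes on the subgroup of maps which factor through members of $\cB$. Equivalently that subgroup is all of $\Hom_R(F,M)$, which is Lenzing's condition.

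The second statement follows because $\cB\subseteq\varinjlim\cB$ and because the pure-injective hull of any member of $\Prod^+(\cB^\ast)$ is in $\Prod(\cB^\ast)$.
\end{proof}

\end{document}
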